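\documentclass[11pt,reqno]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\theoremstyle{definition}
\newtheorem{REM}[THM]{Remark}

\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{A short proof of the overfull conjecture for graphs\\ of odd order and large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
A graph $G$ is overfull if it has more than $\Delta(G)\lfloor |V(G)|/2\rfloor$ edges. Fix $0<\ve<1$. Shan proved that a large graph $G$ with $2n-1$ vertices and minimum degree at least $(1+\ve)n$ has chromatic index $\Delta(G)$ unless it is overfull, and that an optimal edge coloring can be computed in polynomial time. We give a short proof of both statements. A single reduction, valid for every degree sequence, leads to a single $1$-factorization theorem for regular multigraphs. The only results used without proof are classical theorems of Dirac, Hall and K\"onig.

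\section{Introduction}

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. Let $G$ be a multigraph. We write $e(G)$ for its number of edges, $d_G(v)$ for the number of edges at a vertex $v$, and $\Delta(G)$ and $\delta(G)$ for the largest and smallest degrees. For integers $p$ and $q$, the set of integers $i$ with $p\le i\le q$ is $[p,q]$. An \emph{edge $k$-coloring} gives each edge a color from $[1,k]$ in such a way that every color class is a matching. The least $k$ for which one exists is the \emph{chromatic index} $\chi'(G)$. A \emph{$1$-factorization} is a partition of the edge set into perfect matchings.

By the theorem of Vizing~\cite{Vizing} and Gupta~\cite{Gupta}, the chromatic index of a graph $G$ is $\Delta(G)$ or $\Delta(G)+1$. Deciding between the two values is NP-complete~\cite{Holyer}, but there is a simple reason why the larger one may be needed. A subgraph $H$ of $G$ is \emph{$\Delta(G)$-overfull} if $e(H)>\Delta(G)\lfloor |V(H)|/2\rfloor$, and then $\Delta(G)$ matchings cannot cover its edges. When this holds for $H=G$, the graph $G$ is \emph{overfull}. Chetwynd and Hilton~\cite{CH} conjectured that there is no other obstruction when the maximum degree is large.

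\begin{CON}[Overfull Conjecture]
A graph $G$ that satisfies $\Delta(G)>|V(G)|/3$ and has no $\Delta(G)$-overfull subgraph has an edge $\Delta(G)$-coloring.
\end{CON}

For regular graphs of even order $2n$ and degree at least $n$, this is essentially the $1$-Factorization Conjecture. For large $n$, Perkovi\'c and Reed~\cite{PR} proved it when the degree is at least $(1+\ve)n$, and Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} obtained the exact bound. Vaughan~\cite{Vaughan} simplified the argument of~\cite{PR} and extended it to multigraphs of bounded multiplicity. Plantholt~\cite{Plantholt} treated graphs of even order and very high minimum degree by means of the regular case, and Plantholt and Shan~\cite{PS} reached minimum degree $(1+\ve)n$ for large graphs of order $2n$. Our subject is the corresponding theorem for odd order.

\begin{THM}[Shan~\cite{Shan}]\label{thm:main}
Given $0<\ve<1$, there is an $n_0$ with the following property. Let $G$ be a graph of order $2n-1\ge n_0$ with $\delta(G)\ge(1+\ve)n$. Then $\chi'(G)=\Delta(G)$ exactly when $G$ is not overfull. Moreover, an edge $\chi'(G)$-coloring of $G$ can be computed in polynomial time.
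\end{THM}

More general characterizations are now known. For large graphs $G$, Chen, McDonald and Shan~\cite{CMS} proved the conjecture when $\Delta(G)\ge(1+\ve)|V(G)|/2$, and Chen, Folz and Shan~\cite{CFS} proved it in full. Both proofs use a theorem of Cao and Chen on the average degree of critical graphs. The first also uses robust expanders and the regularity lemma, and the second develops a structural partition and two further coloring theorems. We use none of these results. Our aim is a short and elementary proof of Theorem~\ref{thm:main}.

The argument of~\cite{Shan} distinguishes four cases, according to the number of vertices of small degree, and reduces them to a coloring theorem with five alternative hypotheses. The main new point here is a reduction with no such cases. We pass once through the level sets of the degree function. For a small level set we delete a matching that covers the vertices outside it, and for a large one we add a matching inside it. Parity costs at most one vertex per level, and we always charge this to the same vertex. A count shows that we can stop at a moment when one new vertex makes the multigraph regular. The $1$-factorization theorem that is then needed has one set of hypotheses, and its proof is shortened by discarding inconvenient color classes instead of repairing them. In this way we avoid equalized colorings, spanning linear forests, realizations of degree sequences, and all checks for overfull subgraphs in intermediate graphs.

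Several ingredients come from earlier work. The four steps of the $1$-factorization are those of Perkovi\'c and Reed~\cite{PR}, and our alternating paths follow Vaughan's version~\cite{Vaughan}. From Shan~\cite{Shan} we take the deletion of matchings that avoid vertices of small degree, the new vertex $x$, and the idea of placing the neighbors of high multiplicity opposite $x$ and coloring half of their edges to $x$ in the first step. The plan of deleting matchings, regularizing and then factorizing also appears in~\cite{CMS}.

Section~2 collects the classical tools. Section~3 states the $1$-factorization theorem, Theorem~\ref{thm:factor}, and deduces Theorem~\ref{thm:main} from it. Section~4 proves Theorem~\ref{thm:factor}. All our algorithms are deterministic.

\section{Notation and preliminaries}

Let $G$ be a multigraph. The set of neighbors of $v$ is $N_G(v)$. The number of edges joining $u$ and $v$ is $e_G(u,v)$, and $e_G(v,S)=\sum_{u\in S}e_G(v,u)$ for $S\subseteq V(G)$. We set $\mu_G(v)=\max_u e_G(v,u)$ and $\mu(G)=\max_v\mu_G(v)$. In a partial edge coloring, a color is \emph{missing} at $v$ if no edge at $v$ has that color.

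\subsection{Results on cycles and matchings}

\begin{THM}[Dirac~\cite{Dirac}]\label{thm:dirac}
A graph of order $p\ge3$ and minimum degree at least $p/2$ has a hamiltonian cycle.
\end{THM}

\begin{THM}[Hall~\cite{Hall}, K\"onig~\cite{Konig}]\label{thm:bip}\leavevmode
\begin{enumerate}[(i)]
\item A bipartite graph with $p$ vertices in each part and minimum degree at least $p/2$ has a perfect matching.
\item A regular bipartite multigraph has a $1$-factorization.
\end{enumerate}
\end{THM}

Hall's condition holds in (i) because a nonempty subset of one part has at least $p/2$ neighbors, and a subset with more than $p/2$ vertices has all $p$ vertices of the other part as neighbors. The usual proofs of both theorems give polynomial time algorithms; see~\cite{BM}.

\subsection{A result on edge colorings}

The next lemma is the recoloring step in the proof of Vizing's theorem~\cite{Vizing}; see also~\cite[Chapter~2]{SSTF}. We recall the argument, since it matters to us that only the multiplicities at one end of the edge are involved.

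\begin{LEM}\label{lem:fan}
Let $e_0$ be an edge at a vertex $u$ of a multigraph $G$, and let $k\ge\Delta(G)+\mu_G(u)$. Given an edge $k$-coloring of $G-e_0$, one can find an edge $k$-coloring of $G$ in polynomial time.
\end{LEM}

\begin{proof}
At least $\mu_G(u)$ colors are missing at every vertex. So for each edge $e=uz$ we can choose a color $c(e)$ missing at $z$, with different choices for parallel edges. Build a sequence of distinct edges $e_j=uz_j$, starting from $e_0$, as follows. If $c(e_j)$ appears at $u$ and differs from $c(e_0),\dots,c(e_{j-1})$, let $e_{j+1}$ be the edge at $u$ of color $c(e_j)$. Otherwise stop. To \emph{shift to $e_h$} is to give $e_g$ the color $c(e_g)$ for all $g<h$ and leave $e_h$ uncolored. This keeps the coloring proper.

Let $e_j$ be the last edge. If $c(e_j)$ is missing at $u$, shift to $e_j$ and color it $c(e_j)$. Otherwise $c(e_j)=c(e_i)=\beta$ for some $i<j$, and so $z_i\ne z_j$. Let $\alpha$ be missing at $u$. The three vertices $u,z_i,z_j$ have degree at most one in the subgraph of edges colored $\alpha$ or $\beta$, so they do not all lie in one of its components. Let $h=j$ if $z_i$ is in the component of $u$, and $h=i$ otherwise. Exchange $\alpha$ and $\beta$ on the component of $z_h$. No edge at $u$ changes color, $c(e_g)$ is still missing at $z_g$ for all $g<h$, and $\alpha$ is now missing at $z_h$. Shift to $e_h$ and color it $\alpha$.
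\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We reduce Theorem~\ref{thm:main} to the following statement. It allows two exceptional vertices: $x$ may be incident with edges of large multiplicity, and $y$ may have fewer neighbors than the remaining vertices.

\begin{THM}\label{thm:factor}
Fix $0<\ve<1$ and an integer $\mu\ge1$, and let $n$ be sufficiently large. Let $G$ be a $D$-regular multigraph of order $2n$, where $D\le2n$. Suppose that $G$ has distinct vertices $x$ and $y$ for which all of the following hold:
\begin{enumerate}[(a)]
\item $\mu(G-x)\le\mu$;
\item $|N_G(y)|\ge\ve n$, and $|N_G(v)|\ge(1+\ve)n$ for every $v\notin\{x,y\}$;
\item $e_G(x,u)+e_G(x,v)\le D-\ve n$ for all distinct $u,v\in V(G-x)$.
\end{enumerate}
Then $G$ has a $1$-factorization, and one can be found in polynomial time.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $V=V(G)$, $\Delta=\Delta(G)$ and $\delta=\delta(G)$. If $G$ is overfull, then $\chi'(G)>\Delta$, and Lemma~\ref{lem:fan}, applied to one edge after another, produces an edge $(\Delta+1)$-coloring. So let $G$ not be overfull. We construct an edge $\Delta$-coloring, assuming that $n$ is large and, as we may, that $\ve$ is rational.

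Put $m=\Delta-\delta$. Since $\Delta<2n$, we have
\begin{equation}\label{eq:m}
\delta-m=2\delta-\Delta>2\ve n,\qquad\text{and hence}\qquad 2m<\Delta<2n.
\end{equation}
Let $\df(G)=\sum_{v\in V}(\Delta-d_G(v))$. As $G$ is not overfull, $\df(G)-\Delta=2\big(\Delta(n-1)-e(G)\big)$ is a nonnegative even integer.

\medskip\noindent\textbf{The level sets.}
Fix a vertex $y$ of degree $\delta$. For $j\in[1,m]$, let
\[
U_j=\{v\in V: d_G(v)<\delta+j\}.
\]
Each vertex $v$ lies in exactly $\Delta-d_G(v)$ of these sets, and $y$ lies in all of them. Let $S_j$ be whichever of $U_j$ and $U_j\setminus\{y\}$ has odd size. Then
\begin{equation}\label{eq:enough}
\sum_{j=1}^m(|S_j|-1)\ge\sum_{j=1}^m(|U_j|-2)=\df(G)-2m,
\end{equation}
which exceeds $\df(G)-\Delta$ by~\eqref{eq:m}. Take the least $t\ge0$ for which the first $t$ terms on the left sum to at least $\df(G)-\Delta$. All these terms are even. So after removing an even number of vertices from $S_t$ if necessary, we have sets of odd size with
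\begin{equation}\label{eq:exact}
\sum_{j=1}^t(|S_j|-1)=\df(G)-\Delta.
\end{equation}

\medskip\noindent\textbf{Deleting and adding matchings.}
Call the edges of $G$ \emph{old}. Starting from $G$ and $D=\Delta$, carry out the following round for $j=1,\dots,t$.
\begin{itemize}
\item If $|S_j|\le\ve n/2$, delete a matching of old edges that covers exactly $V\setminus S_j$, and decrease $D$ by one.
\item If $|S_j|>\ve n/2$, add a matching of $(|S_j|-1)/2$ new edges inside $S_j$, in such a way that no pair of vertices is joined by more than $\lceil5/\ve\rceil$ new edges in total.
\end{itemize}

We check that each round is possible. A vertex $v$ can lose an edge in round $j$ only if $v\notin S_j$. For $v\ne y$ and $j<t$ this means that $v\notin U_j$, that is, $j\le d_G(v)-\delta$. Thus, at all times,
\begin{equation}\label{eq:old}
\text{each $v\ne y$ has at least $\delta-1$ old edges, and $y$ has at least $\delta-m>2\ve n$.}
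\end{equation}
In a deletion round with $y\notin S_j$, we can therefore begin by matching $y$ along an old edge to a vertex outside $S_j$. Whether or not $y\in S_j$, the vertices still to be covered are then even in number and do not include $y$. The old edges among them form a graph of minimum degree at least $\delta-3-\ve n/2\ge n$. Theorem~\ref{thm:dirac} gives a hamiltonian cycle of this graph, and we take alternate edges of it.

In an addition round, each vertex has so far received at most $m<n$ new edges, so it belongs to fewer than $\ve n/5$ pairs that have reached their limit. The other pairs form a graph on $S_j$ of minimum degree at least $|S_j|-1-\ve n/5\ge|S_j|/2$. A hamiltonian cycle of this graph contains the required matching.

\medskip\noindent\textbf{The regular multigraph.}
Let $f(v)$ be the current value of $D$ minus the current degree of $v$. Initially $f(v)=\Delta-d_G(v)$. Round $j$ leaves $f$ unchanged outside $S_j$ and lowers it by $0$ or $1$ at each vertex of $S_j$. Since $v$ lies in at most $\Delta-d_G(v)$ of the sets $S_j$, we always have $0\le f(v)\le m$. The quantity $\sum_v f(v)-D$ starts at $\df(G)-\Delta$, and a round of either kind lowers it by exactly $|S_j|-1$. By~\eqref{eq:exact}, we finish with
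\[
\sum_{v\in V}f(v)=D.
\]

Now add a vertex $x$ and join it to each $v\in V$ by $f(v)$ edges. The resulting multigraph $G^*$ has order $2n$ and is $D$-regular, with $D<2n$. It satisfies the hypotheses of Theorem~\ref{thm:factor} with $\mu=\lceil5/\ve\rceil+1$ and with $\ve/2$ in place of $\ve$. Indeed, (a) holds by construction and (b) follows from~\eqref{eq:old}. In (c) we may assume that $v\ne y$, and then \eqref{eq:old} and~\eqref{eq:m} give
\[
f(u)+f(v)\le m+D-(\delta-1)\le D-\ve n.
\]
So $G^*$ is the union of $D$ perfect matchings. Their old edges, together with the $\Delta-D$ deleted matchings, partition $E(G)$ into $\Delta$ matchings. There are fewer than $n$ rounds, each requiring one hamiltonian cycle from Theorem~\ref{thm:dirac}, so the construction takes polynomial time.
\end{proof}

\begin{REM}
The same reduction proves the theorem of Plantholt and Shan~\cite{PS} for even order. Let $G$ have large order $2n$, minimum degree at least $(1+\ve)n$, and no $\Delta$-overfull subgraph. Since $e(G-y)\le\Delta(n-1)$, the even integer $\df(G)-2m$ is nonnegative, and by~\eqref{eq:enough} we can use it as the right side of~\eqref{eq:exact}. Let each deleted matching miss exactly the symmetric difference of $S_j$ and $\{y\}$, and let each added matching avoid $y$. These matchings exist as before, and \eqref{eq:old} still holds. Round $j$ now lowers $\sum_{v\ne y}f(v)-f(y)$ by $|S_j|-1$, so this quantity falls from $\df(G)-2m$ to $0$. Adding $f(v)$ edges from $y$ to each $v\ne y$ gives a $D$-regular multigraph, in which $y$ sends at most $2+m+D-(\delta-1)\le D-\ve n$ edges to any two vertices. Theorem~\ref{thm:factor} applies with $y$ in the role of $x$ and any other vertex in the role of $y$, and it gives $\chi'(G)=\Delta$.
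\end{REM}

\section{Proof of Theorem~\ref{thm:factor}}

We first need a bipartition that nearly halves every neighborhood. A random choice gives one, as in~\cite{Vaughan}. To have a deterministic algorithm, we apply the standard method of conditional expectations~\cite{AS} to a fourth moment.

\begin{LEM}\label{lem:split}
Let $G$ be a multigraph of order at most $2n$ with $\mu(G)\le\mu$, where $\mu\ge1$ is an integer, and let some disjoint pairs of vertices be given. In polynomial time one can put one vertex of each pair into a set $A_0$ and the other into a set $B_0$ so that, for every $v\in V(G)$, both
\[
e_G(v,A_0)-e_G(v,B_0)\qquad\text{and}\qquad|N_G(v)\cap A_0|-|N_G(v)\cap B_0|
\]
have absolute value at most $3\mu n^{3/4}$.
\end{LEM}

\begin{proof}
Split the pairs one at a time. Let $z_1,\dots,z_p$, where $p\le4n$, be the current values of all the displayed differences. When $r$ pairs remain, put $\Phi=\sum_i(z_i^2+3\mu^2r)^2$. One way of splitting the next pair replaces each $z_i$ by $z_i+a_i$, and the other replaces it by $z_i-a_i$, where $|a_i|\le\mu$. With $c=3\mu^2(r-1)$, the average of the two new values of the $i$th term of $\Phi$ is
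\[
(z_i^2+a_i^2+c)^2+4a_i^2z_i^2\le(z_i^2+3a_i^2+c)^2\le(z_i^2+3\mu^2r)^2.
\]
So one of the two choices does not increase $\Phi$, and we take it. At the end, $z_i^4\le\Phi\le4n(3\mu^2n)^2\le(3\mu n^{3/4})^4$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
The constants implied by $O(\cdot)$ depend only on $\ve$ and $\mu$. We divide $V(G)$ into two \emph{sides} $A$ and $B$ of size $n$. An edge is \emph{internal} if its ends are on the same side, and \emph{crossing} otherwise. The coloring is built in four steps.
\begin{enumerate}[Step 1]
\item Choose the sides, and color most internal edges so that the color classes are nearly perfect matchings.
\item Make these classes perfect by exchanging short alternating paths.
\item Cover the remaining internal edges by a few more perfect matchings.
\item Factorize the regular bipartite multigraph that is left.
\end{enumerate}

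\begin{center}
Step 1: Choosing the sides and coloring most internal edges
\end{center}

List the vertices as $v_1,\dots,v_{2n}$ so that $e_G(x,v_i)$ is nonincreasing and $v_{2n}=x$. Let $w=\lceil n^{1/2}\rceil$, let $W$ consist of the first $w$ vertices, and let $W'$ consist of the last $w$. Since $e_G(x,v_i)\le2n/i$, we have
\begin{equation}\label{eq:light}
e_G(x,v)\le2w\quad\text{for all }v\notin W,\qquad\text{and}\qquad e_G(x,W')\le w.
\end{equation}
Group the other $2n-2w$ vertices into consecutive pairs, and apply Lemma~\ref{lem:split} to $G-x$ and these pairs. Set $A=A_0\cup W'$ and $B=B_0\cup W$, so that $|A|=|B|=n$ and $x\in A$. As the pairs are consecutive in a nonincreasing list, $|e_G(x,A_0)-e_G(x,B_0)|\le e_G(x,v_{w+1})\le2w$. Together with~\eqref{eq:light}, this gives
\begin{equation}\label{eq:xA}
e_G(x,A)=\tfrac12\big(D-e_G(x,W)\big)+O(w).
\end{equation}
In $G-x$, each vertex sends at most $2\mu w$ edges to $W\cup W'$. So for every $v\ne x$ and each side $C$,
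\begin{align}
e_G(v,C\setminus\{x\})&=\tfrac12\big(D-e_G(x,v)\big)+O(n^{3/4}),\label{eq:half}\\
|N_G(v)\cap(C\setminus\{x\})|&=\tfrac12|N_G(v)|+O(n^{3/4}).\label{eq:halfN}
\end{align}

Let $I$ be the spanning submultigraph of $G$ that consists of all internal edges not lying within $W$, together with $\lfloor e_G(x,v)/2\rfloor$ edges from $x$ to each $v\in W$. Then
\begin{equation}\label{eq:I}
d_I(v)=D/2+O(n^{3/4})\qquad\text{for every }v\in V(G).
\end{equation}
For $v=x$ this follows from~\eqref{eq:xA}. For $v\in W$ it follows from~\eqref{eq:half}, because at most $\mu w$ edges at $v$ lie within $W$. For all other $v$ it follows from~\eqref{eq:half} and~\eqref{eq:light}.

We color $I$ with $\Delta(I)+2w$ colors. First give the edges at $x$ distinct colors. Every other edge of $I$ has an end $u\notin W\cup\{x\}$, and $\mu_I(u)\le2w$ by (a) and~\eqref{eq:light}. So Lemma~\ref{lem:fan} lets us add these edges one at a time.

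By~\eqref{eq:I}, only $O(n^{3/4})$ colors are missing at each vertex. Hence only $O(n^{7/8})$ colors are missing at more than $n^{7/8}$ vertices. \emph{Discard} these colors, as well as all colors missing at $x$ or at $y$, and uncolor their edges. We have discarded $O(n^{7/8})$ colors. Each remaining color class covers $x$ and $y$ and leaves at most $n^{7/8}$ vertices uncovered.

From now on, let $H$ be the simple bipartite graph on $V(G-x)$ in which two vertices are adjacent if some currently uncolored crossing edge joins them. No crossing edge of $G-x$ has been colored yet, and Steps~2 and~3 will color only $O(n^{15/16})$ of them at any vertex. By (b) and~\eqref{eq:halfN}, throughout those steps we therefore have
\begin{equation}\label{eq:H}
d_H(y)\ge\ve n/3,\qquad\text{and}\qquad d_H(v)\ge n/2+\ve n/3\quad\text{for all }v\notin\{x,y\}.
\end{equation}

\begin{center}
Step 2: Turning the color classes into perfect matchings
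\end{center}

Suppose that a color class $M$ is not a perfect matching, and let $u$ and $v$ be two vertices that it does not cover. We will find a path from $u$ to $v$ of length $3$ or $5$ whose edges are alternately uncolored crossing edges and internal edges of $M$. We then give the crossing edges of the path the color of $M$ and uncolor its internal edges. This adds $u$ and $v$ to the set covered by $M$ and does not affect the other classes. We repeat until every class is perfect.

To spread the paths out, call a vertex \emph{blocked} if it is $x$ or $y$, or if it has already been an inner vertex of at least $n^{7/8}$ paths. An edge of $M$ is \emph{good} if it is internal and neither end is blocked. The only edges of $M$ that we allow on a path are good ones. Each vertex is an end of $O(n^{3/4})$ paths, at most one for each color missing there. So there are $O(n^{7/4})$ paths in all, and at most $O(n^{7/8})$ vertices are ever blocked. Moreover, each vertex lies on $O(n^{7/8})$ paths, as needed for~\eqref{eq:H}, and $x$ lies on none.

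It remains to find the path. At most $n^{7/8}$ vertices are uncovered by $M$. At most $n^{7/8}$ earlier paths have been used for this color, so $M$ has $O(n^{7/8})$ crossing edges. Hence all but $O(n^{7/8})$ vertices lie on good edges. For $z\notin\{x,y\}$, let $P(z)$ be the set of neighbors of $z$ in $H$ that lie on good edges, and let $P'(z)$ be the set of their partners in $M$. Both sets lie on the side opposite $z$, and by~\eqref{eq:H} both have more than $n/2$ vertices. If $z$ is on the same side as $v$, then $P'(z)$ must therefore meet $P(v)$. In other words,
\begin{equation}\label{eq:link}
\text{there is a good edge $aa'$ with $za,\,a'v\in E(H)$.}
\end{equation}
If $u$ and $v$ are on the same side, apply~\eqref{eq:link} with $z=u$ to obtain the path $uaa'v$. Otherwise choose any $b\in P(u)$. Its partner $b'$ is on the same side as $v$ and is not blocked, so \eqref{eq:link} with $z=b'$ gives the path $ubb'aa'v$.

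\begin{center}
Step 3: Coloring the remaining internal edges
\end{center}

Let $R$ be the multigraph formed by the uncolored internal edges. Each of its edges lies within $W$, or had a discarded color, or lay on a path in Step~2. Hence
\[
\Delta(R)=O(n^{7/8})\qquad\text{and}\qquad e(R)=O(n^{15/8}).
\]
All color classes are now perfect matchings, so the uncolored edges form a regular multigraph. Comparing its degree sums over $A$ and $B$, we see that $R$ has equally many edges on the two sides. Group the edges of $R$ into pairs $(e_A,e_B)$, with $e_A$ inside $A$ and $e_B$ inside $B$.

Every new color has to appear at $x$, which may have very few neighbors, so we attend to $x$ first. Let $X$ be the set of edges at $x$ that are not in $I$. These edges are crossing and uncolored, and $|X|=D/2+O(n^{3/4})$ by~\eqref{eq:I}. By the definition of $I$ and~\eqref{eq:light}, at most $e_G(x,v)/2+w$ of them end at any $v\in B$. So (c) shows that, for any two vertices of $B$, at least $\ve n/3$ edges of $X$ avoid both. With $\ell=\lceil n^{15/16}\rceil$, we can therefore greedily choose $\ell$ disjoint triples of edges of $X$, each triple having three distinct ends in $B$. Give these $3\ell$ edges $3\ell$ distinct new colors.

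Now color the pairs $(e_A,e_B)$ in turn, both edges of a pair receiving the same color. If $e_A$ is incident with $x$, use a further new color reserved for this pair. This happens at most $\Delta(R)$ times. Otherwise, each triple contains an edge that meets neither $e_A$ nor $e_B$. So at least $\ell-4\Delta(R)\ge\ell/2$ of the $3\ell$ colors are missing at all four ends of the pair. Among them, choose one that has been used least often. As there are $e(R)/2$ pairs, no color is given to more than $e(R)/\ell+1$ of them.

All internal edges are now colored. There are $O(n^{15/16})$ new color classes. Each has $O(n^{15/16})$ edges, covers $x$, and covers equally many vertices of $A$ and $B$. We extend these classes to perfect matchings one after another. If a class does not cover $y$, use~\eqref{eq:H} to add an edge of $H$ from $y$ to an uncovered vertex. The vertices that are still uncovered include neither $x$ nor $y$. By~\eqref{eq:H}, they induce a subgraph of $H$ of minimum degree at least $n/2$, whose two parts have the same size, at most $n$. Theorem~\ref{thm:bip}(i) gives a perfect matching of this subgraph, which completes the class. Each class uses at most one crossing edge at any vertex, so this step also respects the bound used for~\eqref{eq:H}.

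\begin{center}
Step 4: Coloring the bipartite remainder
\end{center}

Every color class is a perfect matching and every uncolored edge is crossing. The uncolored edges thus form a regular bipartite multigraph, and Theorem~\ref{thm:bip}(ii) completes the $1$-factorization of $G$.

The construction consists of one application of Lemma~\ref{lem:split}, $O(n^2)$ applications of Lemma~\ref{lem:fan}, $O(n^2)$ greedy choices of paths, edges and colors, and $O(n)$ bipartite matching computations. It therefore runs in polynomial time.
\end{proof}

\end{document}
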